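\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\e}{\mathbf{e}}

\title[Quiver Grassmannians of Aligned Forests]{Localisation and Cohomology Rings for Quiver Grassmannians of Aligned Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanini and P\"utz proved that quiver Grassmannians for nilpotent representations of the equioriented cycle are GKM-varieties. We determine the integral equivariant cohomology ring of all these varieties by generators and relations, and give a closed formula for a triangular module basis. Both results hold for a class of forest representations of arbitrary quivers. For a larger class, which contains all direct sums of string representations in types $\tt A$ and $\widetilde{\tt A}$ with any orientation, we construct torus stable cellular decompositions, decide when the action is GKM, and describe the equivariant cohomology by explicit congruences whether it is GKM or not. Finally, we show that equioriented paths and cycles are the only connected quivers all of whose quiver Grassmannians are GKM-varieties.
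\end{abstract}

\maketitle

\section*{Introduction}

Let a torus $T$ act with finitely many fixed points on a complex projective variety $X$ without odd cohomology. A rational equivariant cohomology class of $X$ is then determined by its values at the fixed points. If there are only finitely many one-dimensional orbits, GKM-theory \cite{GKM} tells us which tuples of values occur. Lanini and P\"utz \cite[Theorem~6.6]{LP} showed that this applies to the quiver Grassmannian $\Gr_\e(M)$ of every nilpotent representation $M$ of the equioriented cycle $\Delta_n$. They also described the moment graph, and proved that the rational equivariant cohomology has a triangular basis. They asked for explicit formulae, and for an extension to other string and tree representations \cite[\S8.1, \S8.2]{LP}.

Here is an example of what we want to compute. Let $A$ be the endomorphism of $\C^4$ with $Av_1=v_2$ and $Av_2=Av_3=Av_4=0$. The variety $X$ of $A$-stable planes $U\subset\C^4$ is a quiver Grassmannian for the loop $\Delta_1$. It consists of two projective planes meeting in a line. If $c_1,c_2$ are the Chern classes of the bundle $\C^4/U$, then
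\[
H^\bullet(X;\Z)=\Z[c_1,c_2]/(c_1^3,\ c_1c_2,\ c_2^2).
\]
We will see that these relations, their equivariant versions, and a triangular basis of $H_T^\bullet(X;\Z)$ all come from a single symmetrisation formula. Its only input is the coefficient quiver.

In this paper we strengthen the theorem of Lanini and P\"utz in three ways.

First, we strengthen the conclusion. For every nilpotent representation of $\Delta_n$ and every $\e$, we give a closed formula for a triangular basis of the integral equivariant cohomology (Theorem~\ref{thm:basis}). We prove that this ring is generated by tautological Chern classes, and we list defining relations (Theorem~\ref{thm:presentation}).

Secondly, we weaken the hypothesis. We introduce aligned forest representations of an arbitrary quiver. They include all direct sums of strings for quivers of type $\tt A$ and $\widetilde{\tt A}$, in any orientation. Their quiver Grassmannians have torus stable cellular decompositions, and we give a necessary and sufficient condition for the action to be GKM (Theorem~\ref{thm:cells}). Whether or not it holds, we describe the image of the localisation map by explicit congruences (Theorem~\ref{thm:index}). The closed formula and the presentation are valid for all aligned forests whose arrows point away from the roots.

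Thirdly, we find the exact range of the original statement. A connected quiver has only GKM-varieties as quiver Grassmannians, arbitrary torus actions being allowed, if and only if it is an equioriented path or cycle (Theorem~\ref{thm:classification}). So for any other quiver a replacement of the moment graph is needed.

As far as we know, explicit results for $\Delta_n$ were confined to special families. Juggling varieties are unions of affine Schubert varieties \cite{FLP}, and Paul \cite{Paul} found a rational presentation for those with $n=2$. Lowiel \cite{Lowiel} treats $\e=(1,\dots,1)$ when all arrows carry the same matrix. For the loop, the rational cohomology is a ring of invariants in the cohomology of a Springer fibre \cite{BM}, and the latter is known by \cite{DP}; see \cite{PR} for an equivariant basis in the case of Springer fibres. For quivers of type $\tt A$, Cerulli Irelli, Esposito, Fang and Fourier \cite[Corollary~1.2]{CEFF} proved that Chern classes generate, and raised the problem of finding the relations. Theorem~\ref{thm:presentation} solves it in the equioriented case.

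Cellular decompositions are known for $\Delta_n$ \cite{Puetz,LP} and for various tree modules \cite{Lorscheid,LW}. They are also known for Dynkin quivers, and for representations of affine quivers which are indecomposable or have rigid regular part \cite{CEFR}. Theorem~\ref{thm:cells} overlaps with these results. Its proof follows the method of \cite{Lorscheid,LW,Puetz}, in which the equations of a Schubert cell are solved one linear term at a time. Our symmetrisation formula is modelled on the weight functions of flag varieties \cite{RTV} and on the shuffle description of the cohomology of non-commutative Hilbert schemes \cite{Franzen,FM}, whose cells were indexed by forests in \cite{Reineke}. Those varieties are smooth, whereas ours are in general singular and reducible.

The paper is organised as follows. Section~\ref{sec:torus} contains the topological input, and Section~\ref{sec:forests} the definition of aligned forests. In Section~\ref{sec:cells} we construct the cells and study the GKM property. The congruences are the subject of Section~\ref{sec:index}, and the basis and the presentation that of Section~\ref{sec:ring}. Section~\ref{sec:special} contains examples and the classification, and Section~\ref{sec:open} some remaining questions.

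\section{Torus Actions and Cellular Decompositions}\label{sec:torus}

Varieties are complex and reduced, and cohomology has integer coefficients unless stated otherwise. We write characters of a torus $T$ additively, and identify $R:=H_T^\bullet(\mathrm{pt})$ with the symmetric algebra of the character lattice.

\begin{defi}
A torus action is \textbf{skeletal} if it has finitely many orbits of dimension at most one. A projective $T$-variety is a \textbf{GKM-variety} if the action is skeletal and the rational cohomology vanishes in odd degrees. Its \textbf{moment graph} has the fixed points as vertices. Every one-dimensional orbit gives an edge between the fixed points in its closure, labelled by the character of the orbit.
\end{defi}

The following lemma is standard; compare \cite{GKM,HHH}. We include the proof since we work over $\Z$.

\begin{lem}\label{lem:top}
Let $X$ be a projective $T$-variety with closed $T$-stable subvarieties $\emptyset=Z_0\subset\dots\subset Z_m=X$. Assume that each $W_k=Z_k\setminus Z_{k-1}$ is equivariantly isomorphic to a representation of $T$ without zero weight. Let $p_k$ be its origin, and let $\eu_k$ be the product of its weights, up to sign.
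\begin{enumerate}
\item $X$ has no odd cohomology, and $H^\bullet(X)=H_T^\bullet(X)\otimes_R\Z$. The restriction $H_T^\bullet(X)\to R^m$, $f\mapsto(f_k)$, to the fixed points is injective.
\item There are classes $\varphi^1,\dots,\varphi^m$ with $\varphi^k_j=0$ for $j<k$ and $\varphi^k_k=\eu_k$. Any such classes form an $R$-basis of $H_T^\bullet(X)$.
\item Let $H_T^\bullet(X)\subseteq L\subseteq R^m$ be an $R$-submodule. Suppose that for all $k$ and all $f\in L$ with $f_1=\dots=f_{k-1}=0$, the entry $f_k$ is divisible by $\eu_k$. Then $L=H_T^\bullet(X)$.
\item $X$ is a GKM-variety if and only if the weights of each $W_k$ are pairwise linearly independent. The one-dimensional orbits are then the punctured weight lines. If moreover all weights are primitive, $H_T^\bullet(X)$ consists of the $f\in R^m$ such that $f_j-f_k\in\alpha R$ for each edge with label $\alpha$ between $p_j$ and $p_k$.
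\end{enumerate}
\end{lem}

\begin{proof}
The $R$-module $H_T^\bullet(Z_k,Z_{k-1})$ is free on the Thom class of $W_k$. This class has even degree and restricts to $\pm\eu_k\neq0$ at $p_k$. Hence the long exact sequences of the pairs $(Z_k,Z_{k-1})$ break into short exact ones, both equivariantly and non-equivariantly. By induction we obtain (1), and lifting the Thom classes to $X$ gives classes as in (2).

A class which vanishes at $p_1,\dots,p_{k-1}$ vanishes on $Z_{k-1}$, so its value at $p_k$ is divisible by $\eu_k$. Thus $H_T^\bullet(X)$ itself satisfies the hypothesis of (3). Given any $L$ as in (3) and any family as in (2), we can reduce an element of $L$ to zero by subtracting multiples of $\varphi^1,\varphi^2,\dots$ in turn. This proves (2) and (3).

A representation without zero weight has finitely many one-dimensional orbits exactly when its weights, counted with multiplicity, are pairwise independent. These orbits are then the punctured weight lines. The closure of a weight line of $W_k$ contains a second fixed point, which lies in $Z_{k-1}$. Pulling back to its normalisation $\Pbb^1$ shows that all classes satisfy the edge conditions. Pairwise independent primitive characters are non-associated primes of $R$. So (3) applies to the module defined by the edge conditions.
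\end{proof}

\section{Aligned Forest Representations}\label{sec:forests}

\subsection{Alignments}
Let $Q=(Q_0,Q_1)$ be a finite quiver, possibly with loops and multiple arrows. Let $M$ be a finite dimensional complex representation of $Q$, with a basis $B=\bigsqcup_{i\in Q_0}B_i$. We assume that every map $M_a$ sends basis vectors to basis vectors or to zero, and never sends two of them to the same basis vector. We write $ab$ for $M_a(b)$. The \textbf{coefficient quiver} has vertex set $B$ and an arrow $b\to ab$ whenever $ab\neq0$.

We call $M$ a \textbf{forest representation} if the components of the coefficient quiver are trees. We then choose a root in each component. The \textbf{depth} of $b\in B$ is its distance from the root. If $b$ is not a root, its neighbour of smaller depth is its \textbf{parent}.

\begin{defi}
An \textbf{alignment} of $M$ consists of a total order on each $B_i$ and a partition $Q_1=Q_1^+\sqcup Q_1^-$ with the following properties.
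\begin{itemize}
\item[(A1)] If $b<b'$ and both $ab$ and $ab'$ are non-zero, then $ab<ab'$.
\item[(A2)] For $a:i\to j$ in $Q_1^+$, all arrows $b\to ab$ point away from the root, and the basis vectors killed by $a$ form an initial segment of $B_i$.
\item[(A3)] For $a:i\to j$ in $Q_1^-$, all arrows $b\to ab$ point towards the root, and the basis vectors in the image of $a$ form an initial segment of $B_j$.
\item[(A4)] No vertex of $Q$ is both the target of an arrow in $Q_1^+$ and the source of an arrow in $Q_1^-$.
\end{itemize}
The alignment is \textbf{outward} if $Q_1=Q_1^+$, and \textbf{inward} if $Q_1=Q_1^-$.
\end{defi}

An inequality between basis vectors always includes the statement that they lie in the same $B_i$.

\begin{defi}
A torus $T$ with characters $t_b$ $(b\in B)$ and $\delta_a$ $(a\in Q_1)$ is \textbf{admissible} if $t_{ab}=t_b+\delta_a$ whenever $ab\neq0$, and if for each $i$ the characters $t_b$, $b\in B_i$, are pairwise distinct.
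\end{defi}

Let $T$ act on $b$ with weight $t_b$. Then $M_a$ is a weight vector of weight $\delta_a$ in $\mathrm{Hom}(M_i,M_j)$. Hence $T$ acts on the variety $\Gr_\e(M)$ of subrepresentations of dimension vector $\e$.

\begin{rem}\label{rem:dual}
The dual $M^*$ is a representation of the opposite quiver. It is aligned by reversing the orders and exchanging $Q_1^+$ and $Q_1^-$, and $T$ is admissible with the characters $-t_b$ and $\delta_a$. The map $U\mapsto U^\perp$ is an equivariant isomorphism $\Gr_\e(M)\cong\Gr_{\dim M-\e}(M^*)$. In particular, results on outward alignments have counterparts for inward ones.
\end{rem}

\subsection{Strings}
Let $Q$ have vertex set $\Z/n\Z$ and one arrow $a_i$ between $i$ and $i+1$ for each $i$. We call $a_i$ forward if it goes from $i$ to $i+1$, and backward otherwise. A \textbf{string} is a representation with a basis $c_0,\dots,c_l$ over consecutive vertices $i,\dots,i+l$, whose coefficient quiver has exactly the arrows joining $c_p$ and $c_{p+1}$ over $a_{i+p}$.

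Every nilpotent representation of $\Delta_n$ is a direct sum of strings. So is every representation of a quiver of type $\tt A$, once we close the path by an arrow acting as zero.

\begin{prop}\label{prop:strings}
For any orientation of the cycle, a direct sum of $d$ strings has an alignment and an admissible torus $(\C^*)^{d+1}$. For $Q=\Delta_n$ the alignment is outward.
\end{prop}

\begin{proof}
Number the strings and root each of them at $c_0$. Let $Q_1^+$ be the set of forward arrows. Then (A4) holds: the vertex $i+1$ is the target of a forward arrow only if $a_i$ is forward, and the source of a backward arrow only if $a_i$ is backward.

For $c=c_p\in B_i$ on a string $c_0,\dots,c_l$, put $\ell(c)=l-p$ and
\[
g(c)=\begin{cases}-1/(\ell(c)+1)&\text{if $a_{i+\ell(c)}$ is forward,}\\ \phantom{-}1/(\ell(c)+1)&\text{if $a_{i+\ell(c)}$ is backward.}\end{cases}
\]
Order $B_i$ by $g$, and break ties by the numbers of the strings. Passing from $c_p$ to $c_{p+1}$ keeps the sign of $g$ and lowers $\ell$ by one. This preserves the order, so (A1) holds. The vectors of $B_i$ with $\ell=0$ are the smallest ones if $a_i$ is forward, and the largest ones otherwise. This gives (A2) and (A3).

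Let $\epsilon_1,\dots,\epsilon_d,\delta$ be the coordinate characters of $(\C^*)^{d+1}$. Put
\begin{equation}\label{eq:torus}
t_{c_p}=\epsilon_k+p\delta\qquad\text{on the $k$-th string},
\end{equation}
and $\delta_a=\pm\delta$ for $a\in Q_1^\pm$. This torus is admissible.
\end{proof}

\begin{rem}\label{rem:LP}
For $Q=\Delta_n$, \eqref{eq:torus} is the torus action of \cite[\S5.2]{LP}. Every aligned coefficient quiver in the sense of \cite[\S4.1]{LP} gives an outward alignment, with larger indices corresponding to smaller vectors. Our terminology is taken from there.
\end{rem}

\begin{ex}\label{ex:segments}
Suppose that every vertex of $Q$ is the source of at most one arrow. Let $M$ be a direct sum of \textbf{segments}, that is, of representations with coefficient quiver $c_0\to\dots\to c_l$. Root them at $c_0$, and order each $B_i$ by $\ell(c_p)=l-p$, breaking ties by the numbers of the segments. This is an outward alignment, and \eqref{eq:torus} is admissible with $\delta_a=\delta$.
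\end{ex}

\section{Cellular Decomposition and GKM-Variety Structure}\label{sec:cells}

From now on $M$ is an aligned forest representation, $T$ is an admissible torus, and $X:=\Gr_\e(M)$.

\subsection{The Cells}
Let $S\subseteq B$ satisfy $|S\cap B_i|=e_i$ for all $i$. Put
\[
P(S):=\{(s,b)\mid s\in S,\ b\in B\setminus S,\ b<s\}.
\]
The Schubert cell $\Omega_S\subseteq\prod_i\Gr_{e_i}(M_i)$ consists of the graded subspaces with a basis
\[
w_s=s+\sum_{b:\,(s,b)\in P(S)}u_{s,b}\,b\qquad(s\in S).
\]
The $u_{s,b}$ are coordinates on $\Omega_S$, and $T$ scales $u_{s,b}$ by the character $t_b-t_s\neq0$. Put $W_S:=X\cap\Omega_S$.

Write $S'\leq S$ if every initial segment of every $B_i$ contains at least as many elements of $S'$ as of $S$. The closure of $\Omega_S$ is the union of the $\Omega_{S'}$ with $S'\leq S$.

The set $S$ is \textbf{successor closed} if $s\in S$ and $as\neq0$ imply $as\in S$. Let $\SC$ be the set of all such $S$. For $S\in\SC$ let $D(S)$ be the set of pairs $(s,b)\in P(S)$ such that
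\begin{itemize}
\item there are no $a\in Q_1^+$ and $s'\in S$ with $as'=s$, and
\item there is no $a\in Q_1^-$ with $ab\in B\setminus S$.
\end{itemize}
We put
\[
\eu(S):=\prod_{(s,b)\in D(S)}(t_s-t_b).
\]

For an arrow $a:i\to j$ and $s\in B_i$, let $J_a(s)$ be the smallest initial segment of $B_j$ which contains all non-zero $ab$ with $b\leq s$. By (A1)--(A3),
\[
J_a(s)=\begin{cases}
\{c\mid c\leq as\}&\text{if $a\in Q_1^+$ and $as\neq0$,}\\
\emptyset&\text{if $a\in Q_1^+$ and $as=0$,}\\
\{ab\mid b\leq s,\ ab\neq0\}&\text{if $a\in Q_1^-$.}
\end{cases}
\]
Let $E(S)$ be the set of triples $(a,s,c)$ with $s\in S$ over the source of $a$ and $c\in J_a(s)\setminus S$.

\begin{lem}\label{lem:lambda}
For $S\in\SC$ there is a bijection $\lambda:E(S)\to P(S)\setminus D(S)$, given by
\[
\lambda(a,s,c)=(as,c)\quad(a\in Q_1^+),\qquad\lambda(a,s,ab)=(s,b)\quad(a\in Q_1^-).
\]
If $\lambda(a,s,c)=(s',b')$, then $t_s+\delta_a-t_c=t_{s'}-t_{b'}$.
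\end{lem}

\begin{proof}
Since $S$ is successor closed, $\lambda$ takes values in $P(S)$. By the description of $J_a(s)$, its image consists of the pairs violating one of the two conditions on $D(S)$. By (A4), no pair violates both. In the first case $a$ is the arrow joining $as$ to its parent, and in the second it is the arrow joining $b$ to its parent. So the pair determines the triple. The last claim follows from $t_{ab}=t_b+\delta_a$.
\end{proof}

\begin{thm}\label{thm:cells}
The set $W_S$ is non-empty if and only if $S\in\SC$. In this case the coordinates $u_{s,b}$ with $(s,b)\in D(S)$ define a $T$-equivariant isomorphism $W_S\cong\C^{D(S)}$. Consequently:
\begin{enumerate}
\item Lemma~\ref{lem:top} applies to $X=\bigsqcup_{S\in\SC}W_S$, for any enumeration of $\SC$ which refines $\leq$;
\item $(X,T)$ is a GKM-variety if and only if, for each $S\in\SC$, the characters $t_s-t_b$ with $(s,b)\in D(S)$ are pairwise linearly independent.
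\end{enumerate}
\end{thm}

\begin{proof}
Let $U\in W_S$, $s\in S$ and $as\neq0$. By (A1), the largest basis vector occurring in $M_aw_s\in U$ is $as$. Hence $as\in S$.

Now let $S\in\SC$. The vector $M_aw_s$ lies in the span of the $w_{s'}$ if and only if
\[
M_aw_s-\sum_{s'\in S}\langle M_aw_s,s'\rangle\,w_{s'}=0,
\]
where $\langle\,\cdot\,,s'\rangle$ is the coefficient of $s'$. The left hand side is a combination of the vectors in $J_a(s)\setminus S$. Therefore $W_S$ is cut out of $\Omega_S$ by one equation for each $(a,s,c)\in E(S)$, namely
\begin{equation}\label{eq:cell}
u_{s,b_0}=u_{as,c}+\sum_{\substack{b\notin S,\ b<s\\ ab\in S,\ ab>c}}u_{s,b}\,u_{ab,c}.
\end{equation}
Here $b_0$ is defined by $ab_0=c$. The left hand side is zero if there is no such $b_0$, and the term $u_{as,c}$ is omitted if $as=0$.

Define the width $\omega(s,b)$ as the number of basis vectors $b'$ with $b<b'\leq s$. Suppose that $b<b'$ and that $ab$ and $ab'$ are non-zero. If $a\in Q_1^+$, no vector between $b$ and $b'$ is killed by $a$. If $a\in Q_1^-$, every vector between $ab$ and $ab'$ is in the image of $a$. Thus
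\[
\omega(b',b)\leq\omega(ab',ab)\quad(a\in Q_1^+),\qquad\omega(ab',ab)\leq\omega(b',b)\quad(a\in Q_1^-).
\]
Rank the variables $u_{s,b}$ lexicographically, first by $\omega(s,b)$ and then by the depth of $s$. We claim that \eqref{eq:cell} expresses $u_{\lambda(a,s,c)}$ as a polynomial in variables of smaller rank.

Let $a\in Q_1^+$, so that the variable in question is $u_{as,c}$. We have $\omega(s,b_0)\leq\omega(as,c)$, and $s$ has smaller depth than $as$. In the sum we have $c<ab<as$. Hence $\omega(ab,c)<\omega(as,c)$ and $\omega(s,b)\leq\omega(as,ab)<\omega(as,c)$.

Let $a\in Q_1^-$, so that the variable in question is $u_{s,b_0}$. If $as\neq0$, then $\omega(as,c)\leq\omega(s,b_0)$, and $as$ has smaller depth than $s$. In the sum we have $b_0<b<s$. Hence $\omega(s,b)<\omega(s,b_0)$ and $\omega(ab,c)\leq\omega(b,b_0)<\omega(s,b_0)$.

This proves the claim. By Lemma~\ref{lem:lambda} and induction on the rank, $W_S$ is the graph of a polynomial map on $\C^{D(S)}$. The projection to $\C^{D(S)}$ is clearly equivariant. Part (1) follows from the closure relations of the Schubert cells, and part (2) from Lemma~\ref{lem:top}(4).
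\end{proof}

We identify $S\in\SC$ with the fixed point it spans, and write $f_S$ for the value there of a class $f$. This parametrisation of the fixed points goes back to \cite{Cerulli}.

\subsection{A Family of GKM-Varieties}
For $Q=\Delta_n$ and rational coefficients, the next result is \cite[Theorems~6.6 and~6.15]{LP}.

\begin{cor}\label{cor:GKM}
Let $Q$, $M$ and $T$ be as in Example~\ref{ex:segments}, with any outward alignment. Then $X$ is a GKM-variety, and its moment graph computes $H_T^\bullet(X)$ over $\Z$ as in Lemma~\ref{lem:top}(4). The edges are indexed by the $S\in\SC$ and $(s,b)\in D(S)$, and are labelled by $t_b-t_s$.

Let $s=s_0\to s_1\to\cdots$ and $b=b_0\to b_1\to\cdots$ be the paths starting at $s$ and $b$, and let $m$ be the number of $b_p$ outside $S$. Then the edge joins $S$ to
\[
(S\setminus\{s_0,\dots,s_{m-1}\})\cup\{b_0,\dots,b_{m-1}\}.
\]
\end{cor}

\begin{proof}
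A pair $(s,b)\in P(S)$ lies in $D(S)$ exactly when $s$ is the first element of $S$ on its segment. By (A1) and (A2), $b<s$ implies $\ell(b)\leq\ell(s)$, and $b_p<s_p$ for $p\leq\ell(b)$. On a single segment, the vectors outside $S$ have larger $\ell$ than those in $S$. So $b$ and $s$ lie on different segments, and $t_s-t_b=\epsilon_j-\epsilon_k+r\delta$ with $j\neq k$. This character is primitive.

Suppose that $(s,b),(s',b')\in D(S)$ give proportional characters. These are then equal up to sign. If they are equal, then $s=s'$ and so $b=b'$. If they are opposite, then $s'$ lies on the segment of $b$, and $b'$ on that of $s$. This yields
\[
\ell(b)\leq\ell(s)<\ell(b')\leq\ell(s')<\ell(b),
\]
which is absurd. Thus Lemma~\ref{lem:top}(4) applies.

Finally, for $u\in\C$ the vectors $s_p+ub_p$ with $p<m$, together with $S\setminus\{s_0,\dots,s_{m-1}\}$, span a point of $W_S$. These points form the weight line of $(s,b)$. Letting $u\to\infty$ gives the second fixed point.
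\end{proof}

\section{Local Indices}\label{sec:index}

We now describe $H_T^\bullet(X)$ without assuming that the action is skeletal. The idea of testing a tuple against sums of equivariant multiplicities comes from \cite{Arabia,Brion}. We avoid resolving the cell closures, and use instead a smooth variety on which the multiplicities are products.

Fix $S\in\SC$. Let $\Sigma(S)$ be the set of injections $\sigma:S\to B$ with $\sigma(s)\leq s$ for all $s$. Put $J(s):=\{b\mid b\leq s\}$. For an initial segment $J$, put $J^\sigma:=J\setminus\sigma(S\cap J)$. Define
\[
m(\sigma):=\prod_{s\in S}\frac{\prod_a\prod_{c\in J_a(s)^\sigma}(t_{\sigma(s)}+\delta_a-t_c)}{\prod_{b\in J(s)^\sigma}(t_{\sigma(s)}-t_b)},
\]
where $a$ runs over the arrows starting at the vertex of $s$.

\begin{defi}
For $S,S'\in\SC$, let $m_{S,S'}$ be the sum of the $m(\sigma)$ over all $\sigma\in\Sigma(S)$ with image $S'$. The \textbf{local index} of $f\in R^{\SC}$ at $S$ is
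\[
I_S(f):=\sum_{S'\in\SC}m_{S,S'}\,f_{S'}.
\]
\end{defi}

\begin{thm}\label{thm:index}
For every aligned forest representation with an admissible torus,
\[
H_T^\bullet(X)=\{f\in R^{\SC}\mid I_S(f)\in R\text{ for all }S\in\SC\}.
\]
There is a unique $R$-basis $\{\theta^S\}$ such that $I_{S'}(\theta^S)$ is $1$ for $S'=S$ and $0$ otherwise. It is given by
\[
\theta^S_{S'}=\sum_{S=S_0<\dots<S_k=S'}(-1)^k\,\eu(S_0)\prod_{r=1}^k m_{S_r,S_{r-1}}\,\eu(S_r).
\]
\end{thm}

\begin{proof}
If $m_{S,S'}\neq0$, then $S'\leq S$. The only $\sigma\in\Sigma(S)$ with image $S$ is the identity. The factors in the denominator of $m(\mathrm{id})$ are indexed by $P(S)$, and those in the numerator by $E(S)$. By Lemma~\ref{lem:lambda} we get $m_{S,S}=1/\eu(S)$. In view of Lemma~\ref{lem:top}(3), the first claim follows once we show that $I_S(f)\in R$ for all $f\in H_T^\bullet(X)$.

Let $Y$ be the variety of families $(V_s)_{s\in S}$ of subspaces $V_s\subseteq\langle J(s)\rangle$ with $\dim V_s=|S\cap J(s)|$ and $V_s\subset V_{s'}$ for $s<s'$. Write $V_s^-$ for the space preceding $V_s$ over the same vertex, or for zero if there is none. Choosing the lines $V_s/V_s^-$ in increasing order shows that $Y$ is a tower of projective bundles. Its fixed points are indexed by $\Sigma(S)$, with $V_s=\langle\sigma(S\cap J(s))\rangle$. The tangent weights at $\sigma$ are the $t_b-t_{\sigma(s)}$ with $s\in S$ and $b\in J(s)^\sigma$.

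For an initial segment $J$, let $V_J\subseteq\langle J\rangle$ be $V_{\max(S\cap J)}$, or zero if $S\cap J$ is empty. For $a:i\to j$ and $s\in S\cap B_i$, put $\mathcal H_{a,s}:=\langle J_a(s)\rangle/V_{J_a(s)}$. For $s<s'$ there are natural maps $V_s\to V_{s'}$ and $\mathcal H_{a,s}\to\mathcal H_{a,s'}$. Consider the families of linear maps $(g_s:V_s\to\mathcal H_{a,s})_s$ which commute with them. Given the earlier members of such a family, $g_s$ is prescribed on $V_s^-$ and arbitrary otherwise. So these families form an equivariant vector bundle on $Y$, filtered with quotients $\mathrm{Hom}(V_s/V_s^-,\mathcal H_{a,s})$.

Twist this bundle by $-\delta_a$, and let $\mathcal E$ be the direct sum over all $a$. The weights of $\mathcal E$ at $\sigma$ are the $t_c-t_{\sigma(s)}-\delta_a$ with $c\in J_a(s)^\sigma$. The maps $M_a$ define an invariant section of $\mathcal E$. Its zero locus $Z$ is given by the conditions $M_aV_s\subseteq V_{J_a(s)}$. Keeping only the largest space over each vertex therefore defines an equivariant morphism $p:Z\to X$, with $p(\sigma)=\sigma(S)$.

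The Euler class of $\mathcal E$ lifts to $H_T^\bullet(Y,Y\setminus Z)$, which is a module over $H_T^\bullet(Z)$. Multiply this lift by $p^*f$, and let $h\in H_T^\bullet(Y)$ be the image of the product. For $\sigma\in Z$, the value $h_\sigma$ is $f_{\sigma(S)}$ times the product of the weights of $\mathcal E$. For $\sigma\notin Z$ we have $h_\sigma=0$. In the latter case $m(\sigma)=0$ too, since the value of the section is a non-zero vector of weight zero. The Atiyah--Bott formula on the smooth projective variety $Y$ now gives
\[
I_S(f)=\pm\int_Yh\ \in R.
\]

Finally, for a basis $\varphi$ as in Lemma~\ref{lem:top}(2), the matrix $(I_S(\varphi^{S'}))$ is unitriangular over $R$. So the local indices define an isomorphism $H_T^\bullet(X)\cong R^{\SC}$, and the $\theta^S$ are the preimages of the unit vectors. The stated formula is the expansion of the inverse of the triangular matrix $(m_{S,S'})$.
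\end{proof}

\begin{rem}
The local indices of \cite[\S2.2]{LP} are defined by integration over the pieces $Z_k$ of the filtration, and depend on an enumeration of the fixed points. Ours are defined differently, and do not depend on such a choice.
\end{rem}

\section{Cohomology Module Bases and Ring Structure}\label{sec:ring}

In this section the alignment is outward. By Proposition~\ref{prop:strings}, this covers all nilpotent representations of $\Delta_n$. The inward case follows by Remark~\ref{rem:dual}.

\subsection{A Symmetrisation Formula}
Put $r_i:=\dim M_i-e_i$, which we assume to be non-negative. Take $r_i$ variables over each vertex $i$, and let $\mathfrak S=\prod_i\mathfrak S_{r_i}$ permute them. Let $\Lambda$ be the ring of $\mathfrak S$-invariant polynomials with coefficients in $R$. There is a homomorphism of $R$-algebras
\[
\kappa:\Lambda\longrightarrow H_T^\bullet(X)
\]
which sends the elementary symmetric polynomials over $i$ to the equivariant Chern classes of the bundle $M_i/U_i$. The value $\kappa(F)_S$ is obtained by substituting the $t_b$ with $b\in B_i\setminus S$ for the variables over $i$.

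Let $C\subseteq B$ be the complement of a successor closed set, and assume that $|C\cap B_i|\leq r_i$ for all $i$. We call $C$ \textbf{full} if equality holds for all $i$, and \textbf{deficient} otherwise. The full sets are the complements of the elements of $\SC$.

Name and order the variables over $i$ as follows. First come $y_{i,1},\dots,y_{i,r_i-|C\cap B_i|}$, and then the $x_b$ with $b\in C\cap B_i$, in the order of $B_i$. Let $\Delta$ be the product of the differences $v'-v$, over all pairs of variables $v<v'$ over the same vertex.

Let $N(C)\supseteq C$ be the set of basis vectors which are roots or have their parent in $C$. For $c\in N(C)$ put
\[
z_c:=\begin{cases}t_c&\text{if $c$ is a root,}\\ x_b+\delta_a&\text{if $c=ab$ with $b\in C$.}\end{cases}
\]

\begin{defi}\label{def:F}
For a monomial $y^\nu$ in the variables $y_{i,k}$, put
\[
\Psi_C:=\prod_{i\in Q_0}\ \prod_{c\in N(C)\cap B_i}\Big(\prod_{b\in C,\ b<c}(z_c-x_b)\ \prod_k(z_c-y_{i,k})\Big),
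\qquad
F_{C,\nu}:=\sum_{w\in\mathfrak S}w\Big(\frac{y^\nu\,\Psi_C}{\Delta}\Big).
\]
If $C=B\setminus S$ is full, there are no variables $y_{i,k}$, and we write $F_S$ for this sum.
\end{defi}

The sum $F_{C,\nu}$ is an alternating polynomial divided by $\Delta$. Hence it is a homogeneous element of $\Lambda$. Both theorems of this section rest on the following lemma.

\begin{lem}\label{lem:key}
Let $S'\in\SC$, and let $\sigma$ be a bijection from the set of variables to $B\setminus S'$ which respects the vertices of $Q$. Assume that $\Psi_C$ does not vanish under the substitution $v\mapsto t_{\sigma(v)}$. Then $C$ is full, and $\sigma(x_b)\leq b$ for all $b\in C$.
\end{lem}

\begin{proof}
We show by induction on the depth of $c\in B\setminus S'$ that the variable $v=\sigma^{-1}(c)$ is some $x_b$ with $b\geq c$.

We first find $c'\in N(C)$ with $c'\geq c$ such that $z_{c'}$ specialises to $t_c$. If $c$ is a root, take $c'=c$. Otherwise $c=ac_0$, where $c_0$ is the parent of $c$. As $S'$ is successor closed, $c_0\notin S'$. By induction, $c_0=\sigma(x_{b_0})$ for some $b_0\in C$ with $b_0\geq c_0$. Then $c':=ab_0$ is non-zero by (A2), and $c'\geq c$ by (A1). It lies in $N(C)$, and $z_{c'}=x_{b_0}+\delta_a$ specialises to $t_{c_0}+\delta_a=t_c$.

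Thus $z_{c'}-v$ specialises to zero, and cannot be one of the factors of $\Psi_C$. By the definition of $\Psi_C$, this forces $v=x_b$ with $b\geq c'\geq c$.
\end{proof}

\begin{thm}\label{thm:basis}
The classes $\kappa(F_S)$, $S\in\SC$, form an $R$-basis of $H_T^\bullet(X)$. They satisfy
\begin{enumerate}
\item $\kappa(F_S)_{S'}=0$ unless $S\leq S'$,
\item $\kappa(F_S)_S=\eu(S)$.
\end{enumerate}
Moreover, $\kappa(F_{C,\nu})=0$ for every deficient $C$ and every $\nu$.
\end{thm}

\begin{proof}
The value $\kappa(F_{C,\nu})_{S'}$ is the sum of the specialisations of $y^\nu\Psi_C/\Delta$ over all bijections $\sigma$ as in Lemma~\ref{lem:key}. The denominators do not vanish, because $T$ is admissible. If $C$ is deficient, all terms are zero, and the last claim follows from Lemma~\ref{lem:top}(1).

Let $C=B\setminus S$ be full. A non-zero term gives a bijection $b\mapsto\sigma(x_b)\leq b$ from $B\setminus S$ to $B\setminus S'$. So each initial segment contains at most as many elements of $S'$ as of $S$. This proves (1).

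For $S'=S$, such a bijection is the identity. Then each $z_c$ specialises to $t_c$, and the factors of $\Psi_C$ with $c\in C$ cancel against $\Delta$. The remaining $c\in N(C)\setminus C$ are the elements of $S$ which have no parent in $S$. So the remaining factors are the $t_c-t_b$ with $(c,b)\in D(S)$. This proves (2), and Lemma~\ref{lem:top}(2) shows that we have a basis.
\end{proof}

For $Q=\Delta_n$, the $\kappa(F_S)$ thus have the properties required in \cite[Theorem~2.5]{LP}, where only the existence of such a basis over $\mathbb Q$ is obtained.

\subsection{Generators and Relations}

\begin{thm}\label{thm:presentation}
The map $\kappa$ induces an isomorphism
\[
H_T^\bullet(X)\cong\Lambda\big/\big(F_{C,\nu}\mid C\text{ deficient}\big).
\]
It suffices to use the finitely many $\nu$ in which each $y_{i,k}$ has exponent less than $r_i$. A presentation of $H^\bullet(X)$ is obtained by setting all characters of $T$ equal to zero.
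\end{thm}

\begin{proof}
By Theorem~\ref{thm:basis}, $\kappa$ is surjective, it kills the $F_{C,\nu}$ with $C$ deficient, and the $\kappa(F_S)$ are linearly independent. For the first claim it is therefore enough to show that all the polynomials of Definition~\ref{def:F} together span $\Lambda$ over $R$. Let $G\in\Lambda$ be homogeneous of degree $q$, where variables and characters have degree one.

We enlarge $M$ by a semisimple summand. Let $K=\bigsqcup_iK_i$ be a set of new basis vectors with $|K_i|=(q+1)r_i$. Let all arrows act on them by zero, and place $K_i$ below $B_i$ in the order. The result is a forest representation $\widetilde M$ with an outward alignment, in which all elements of $K$ are roots. The torus $\widetilde T=T\times(\C^*)^K$ is admissible, with the new coordinate characters $\eta_k$ as weights of the vectors $k\in K$. Put $\widetilde R=R[\eta_k\mid k\in K]$.

Consider the quiver Grassmannian $\widetilde X$ of subrepresentations of $\widetilde M$ with the same codimensions $r_i$. By Theorem~\ref{thm:basis} for $\widetilde X$, there are $g_{\widetilde S}\in\widetilde R$ such that
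\[
G':=G-\sum_{\widetilde S}g_{\widetilde S}\,F_{\widetilde S}
\]
is homogeneous of degree $q$ and vanishes at all fixed points of $\widetilde X$.

Every subset of $K$ with $r_i$ elements in $K_i$ for all $i$ is the complement of such a fixed point. Hence $G'$ vanishes whenever we substitute distinct $\eta_k$, $k\in K_i$, for the variables over each $i$. Divide $K_i$ into $r_i$ blocks of size $q+1$, one for each variable. Then $G'$ vanishes on a grid with $q+1$ points in each direction. Since it has degree at most $q$ in each variable and $\widetilde R$ is a domain, $G'=0$.

The complement of $\widetilde S$ has the form $\widetilde C=C\sqcup C'$, where $C'\subseteq K$ and $C\subseteq B$ is full or deficient. We have $N(\widetilde C)=N(C)\sqcup K$. If we rename the variables $x_b$ with $b\in C'$ as $y_{i,k}$, we get
\[
\Psi_{\widetilde C}=\Psi_C\cdot\prod_{b\in C'}\ \prod_{k\in K,\ k>b}(\eta_k-x_b).
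\]
Setting all $\eta_k$ equal to zero thus turns $F_{\widetilde S}$ into $\pm F_{C,\nu}$ for some $\nu$. It turns the identity $G'=0$ into the required expression for $G$.

Each $y_{i,k}$ is a root of a monic polynomial of degree $r_i$ with coefficients in $\Lambda$, and symmetrisation is $\Lambda$-linear. This gives the bound on the exponents. The last claim follows from Lemma~\ref{lem:top}(1).
\end{proof}

\begin{cor}\label{cor:surj}
For every nilpotent representation $M$ of $\Delta_n$, the restriction
\[
H^\bullet\Big(\prod_i\Gr_{e_i}(M_i);\Z\Big)\longrightarrow H^\bullet(\Gr_\e(M);\Z)
\]
is surjective. In particular, $\Gr_\e(M)$ is connected if it is non-empty.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:presentation}, the target is generated by Chern classes of bundles which are restricted from the product.
\end{proof}

\section{Special Cases and the Range of the GKM Property}\label{sec:special}

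\subsection{Examples}

\begin{ex}
We return to the variety from the introduction, which is \cite[Example~7.7]{LP}. The order is $v_4<v_3<v_2<v_1$, and the weights of $v_1,\dots,v_4$ are $\epsilon_1,\epsilon_1+\delta,\epsilon_2,\epsilon_3$. Call the two variables $x,x'$, and put $c_1=x+x'$ and $g(x)=(\epsilon_1-x)(\epsilon_2-x)$. Definition~\ref{def:F} gives
\begin{align*}
F_{\{v_3,v_4\}}&=1,&F_{\{v_2,v_3\}}&=g(x)+g(x')+\delta(\epsilon_1+\epsilon_2-c_1),\\
F_{\{v_2,v_4\}}&=2\epsilon_1+\delta-c_1,&F_{\{v_1,v_2\}}&=(\epsilon_1-x)(\epsilon_1-x').
\end{align*}
Evaluating at the four fixed points reproduces the basis computed in \cite{LP} by means of a desingularisation.

The deficient sets are $\{v_1\}$, $\{v_3\}$, $\{v_4\}$ and $\emptyset$. Set all characters equal to zero and put $c_2=xx'$. For $\nu=0$, the first three sets give $c_1^3-3c_1c_2$, $c_1c_2$ and $c_2^2$, up to sign. The remaining relations lie in the ideal these generate. This is the presentation stated in the introduction.
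\end{ex}

\begin{ex}
Theorem~\ref{thm:presentation} fails for general alignments. Take the Kronecker quiver, the maps $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$ on $\C^2$, and $\e=(1,1)$. This is a direct sum of two strings, and $X$ consists of two points. So Chern classes do not generate its cohomology.
\end{ex}

\begin{ex}
Some alignment is needed in Theorem~\ref{thm:cells}, even for direct sums of segments. Take three arrows $1\to2$, acting on $\C^3$ as the projections to the three coordinate axes, and $\e=(1,2)$. Then $X$ is a cycle of six projective lines, so $H^1(X)\neq0$.
\end{ex}

\subsection{Quivers all of whose Grassmannians are GKM}
We use two general facts.
\begin{itemize}
\item[(F1)] For a projective variety $X$, the group $\mathrm{Aut}^0(X)$ is a connected algebraic group \cite{MO}. Its maximal tori lie in its largest connected affine subgroup, and hence are conjugate.
\item[(F2)] Blanchard's lemma \cite[Proposition~4.2.1]{BSU}: let a connected algebraic group act on $Y$, and let $p:Y\to Y'$ be proper with $p_*\mathcal O_Y=\mathcal O_{Y'}$. Then there is a unique action on $Y'$ for which $p$ is equivariant.
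\end{itemize}

\begin{lem}\label{lem:fixed}
Suppose that a projective variety $X$ admits a skeletal torus action. Then so does every connected component of $X^{T_0}$, for any action of a torus $T_0$ on $X$.
\end{lem}

\begin{proof}
By (F1), after conjugating the skeletal action we may assume that both actions factor through one maximal torus $H$ of $\mathrm{Aut}^0(X)$. An $H$-orbit of dimension at most one is a union of such orbits for the skeletal action. So $H$ acts skeletally. It is connected and commutes with $T_0$, hence it preserves each component of $X^{T_0}$.
\end{proof}

\begin{lem}\label{lem:Y}
The variety $Y$ of triples $(L,\Pi,L')$, where $\Pi\subset\C^3$ is a plane and $L,L'\subset\Pi$ are lines, admits no skeletal torus action.
\end{lem}

\begin{proof}
Let a torus $H$ act on $Y$. The three projections are locally trivial fibrations with connected projective fibres. By (F2) they are equivariant for suitable actions on their targets. The map $Y\to\Pbb^2\times\Pbb^2$ which forgets $\Pi$ has positive dimensional fibres exactly over the diagonal. So the diagonal is $H$-stable, and the two actions on $\Pbb^2$ agree.

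Choose a fixed point $\Pi$ of the action on the variety of planes. The fibre over $\Pi$ is $\Pbb(\Pi)\times\Pbb(\Pi)$, with the diagonal action. The image of $H$ in $\mathrm{Aut}(\Pbb(\Pi))=\mathrm{PGL}_2$ has dimension at most one. So this surface is a union of infinitely many orbits of dimension at most one.
\end{proof}

\begin{thm}\label{thm:classification}
For a connected quiver $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ is an equioriented path or an equioriented cycle.
\item Every quiver Grassmannian of every representation of $Q$, nilpotent or not, is a GKM-variety for some torus action.
\item $\Gr_\e(M)$ admits a skeletal torus action whenever all paths of length two act by zero on $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Nilpotent representations are covered by Corollary~\ref{cor:GKM}, so let $M$ be an arbitrary representation of $\Delta_n$. Let $\Theta$ be the endomorphism of $M$ given by going once around the cycle. Every subrepresentation is $\Theta$-stable, and so splits along the generalised eigenspaces $M^\mu$. Hence $\Gr_\e(M)$ is a finite disjoint union of products of quiver Grassmannians of the $M^\mu$.

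The representation $M^0$ is nilpotent. For $\mu\neq0$ all arrows are invertible on $M^\mu$. A non-empty quiver Grassmannian of $M^\mu$ is then a variety of subspaces of $M_1^\mu$ which are stable under the nilpotent operator $\Theta-\mu$. This is a quiver Grassmannian for $\Delta_1$. Finite products and disjoint unions of GKM-varieties are GKM-varieties for the product of the tori. This proves (2), and (2) clearly implies (3).

Suppose that (1) fails. Then two distinct arrows $\alpha,\beta$ have a common target or a common source. By duality, we may assume that they have a common target $i$. Let $j$ and $k$ be their sources, where $i,j,k$ need not be distinct.

Let $M=V'\oplus V\oplus V''$ consist of three copies of $\C^3$, placed at $j$, $i$ and $k$ respectively. Let $\alpha$ map $V'$ identically to $V$, let $\beta$ map $V''$ identically to $V$, and let all other components of all arrows be zero. Paths of length two act by zero. Let $\e$ be the dimension vector of a line in $V'$, plus a plane in $V$, plus a line in $V''$.

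The torus $T_0=(\C^*)^3$ which scales the three summands rescales $M_\alpha$ and $M_\beta$, and so acts on $\Gr_\e(M)$. Its fixed points are the subrepresentations compatible with the decomposition. Those with summands of dimensions $(1,2,1)$ form a connected component isomorphic to $Y$. By Lemmas~\ref{lem:fixed} and~\ref{lem:Y}, (3) fails.
\end{proof}

\begin{rem}
The variety $Y$ is itself a quiver Grassmannian for the aligned sum of strings $\C^3\to\C^3\leftarrow\C^3$. So the extension proposed in \cite[\S8.2]{LP} cannot include the GKM property for all aligned string representations. The cellular decomposition and the explicit description of $H_T^\bullet(X)$ do extend, by Theorems~\ref{thm:cells} and~\ref{thm:index}.
\end{rem}

\section{Open Problems}\label{sec:open}

\subsection{Positivity}
Our formulae involve signs and denominators, so they are not positive in the sense of Billey's formula. We also do not claim that the $\kappa(F_S)$ agree in general with the normalised basis of \cite[Theorem~2.12]{LP}. A subtraction-free formula for that basis remains to be found.

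\subsection{Other orientations}
Theorem~\ref{thm:index} applies in types $\tt A$ and $\widetilde{\tt A}$ with any orientation, but Theorem~\ref{thm:presentation} needs an outward or inward alignment. It would be interesting to know for which direct sums of strings in type $\widetilde{\tt A}$ the Chern classes generate, and what the relations are. Band representations are not covered by aligned forests.

\end{document}
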